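# Immune networks: the capacity for unrestricted multi-tasking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Associative networks with diluted patterns describe how $N$ helper clones direct $P$ B-clones at once. For pattern density $p\sim N^{-\gamma}$ and load $P\sim N^\delta$, mean-field calculations predict that all patterns can be recalled together when $\delta\le\gamma$. Here we determine rigorously, at any fixed temperature below the critical one and for all $\delta\ne\gamma$, when the network can hold *each* of the $2^P$ combinations of expansion and suppression signals. There are three main results. First, it can do so for $\delta<\max\{\gamma,(1+2\gamma)/4\}$, which for $\gamma<1/2$ reaches beyond the line $\delta=\gamma$. The free energy then has exactly $2^P$ local minima, each with a lifetime exponential in a power of $N$. Second, this exponent is optimal: above it some combination is quickly lost. Finally, on the new boundary there is a sharp critical load, which we express through the ground state energy of a mixed $p$-spin glass.

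## 1. Introduction

A network of helper T-cells and B-cells, coupled by cytokines, can be modelled as a bipartite spin glass. When its links are sparse, the equivalent Hopfield network recalls many patterns at the same time [1, 2]. Each pattern belongs to one B-clone, and the sign of its magnetization tells that clone to expand or to contract.

Which clones must expand is decided by the antigens, so the network has no choice in the matter. It should therefore be able to sustain any prescribed list of signs. Earlier work on parallel recall can be summarized as follows:

- Agliari, Annibale, Barra, Coolen and Tantari [1] studied the medium load regime by steepest descent. They found simultaneous recall of all patterns for $\delta\le\gamma$. For $\delta>\gamma$, only of order $N^\gamma$ patterns can have finite overlaps, and the overlaps vanish as more are recalled.
- Bartolucci and Annibale [3] derived flow equations for the overlaps. They found that cross-talk destabilizes symmetric recall at low temperature, and that strong cross-talk weakens parallel recall without destroying it. Equal-strength recall has recently been studied for multi-state neurons [4].
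- At finite connectivity ($\gamma=\delta=1$), replica and cavity calculations predict parallel recall at extensive load [5, 6].

In the medium load theories the average over sites is replaced by an average over the disorder, after which all lists of signs are equivalent. They cannot tell whether a given list survives in a given network. Two other lines of work concern different models. Gayrard [7] constructs mixture states of undiluted Hopfield networks rigorously. Shafiei Kafraj, Krotov and Latham [8] obtain exponentially many fixed points from thresholded hidden units. Our hidden units are linear, and their bistability arises collectively.

We keep the quenched fluctuations and control them for all $2^P$ lists at once. The distinction between storing all memories and storing most of them goes back to [9]. Uniform control of a random free energy and its derivatives follows the approach of [10, 11].

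The paper is organized as follows. Section 2 defines the model and states the phase diagram. Section 3 separates the signal acting on a clone from the noise. Section 4 treats the retrieval region, and Section 5 the loads beyond it. Section 6 contains our conclusions. Two probabilistic calculations are given in the appendices.

## 2. Statistical mechanical model of clonal signalling

### 2.1 The network

We use the model of [1]. There are $N$ helpers $\sigma_i=\pm1$ and $P=\lfloor\alpha N^\delta\rfloor$ B-clones. The cytokine variables $\xi_i^\mu$ are independent. They equal $+1$ or $-1$ with probability $p/2$ each, and $0$ otherwise, where $p=cN^{-\gamma}$. Throughout, $0<\gamma<1$, $0<\delta\le1$ and $\alpha,c>0$. We write $\xi_i=(\xi_i^1,\dots,\xi_i^P)$, denote a generic such row by $\xi$, and set

$$k=Np,\qquad \phi=Pp,\qquad \omega=\sqrt{P/k},\qquad L=\log N .$$

Thus a clone listens to about $k$ helpers, and a helper addresses about $\phi$ clones. The equilibrium weight of $(\sigma,m)\in\{\pm1\}^N\times\mathbb R^P$ is

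$$\exp\Big(\beta\sum_i\sigma_i\,\xi_i\cdot m-\tfrac12\beta k|m|^2\Big). \tag{1}$$

Integrating out $m$ gives the Hebbian network of [1], with the inverse temperature used there equal to $\beta/c$. The size of clone $\mu$, in units of its resting fluctuations, is $\sqrt{\beta k}\,m_\mu$. We fix $\beta>1$, i.e. a temperature below the critical one, and put $g(u)=\tanh\beta u$.

Summing (1) over $\sigma$ gives a weight proportional to $e^{-\beta k\mathcal F(m)}$, where

$$\mathcal F(m)=\frac{|m|^2}2-\frac1{\beta k}\sum_i\log\cosh(\beta\xi_i\cdot m),\qquad \nabla\mathcal F=m-T(m),\qquad T(m)=\frac1k\sum_i\xi_i\,g(\xi_i\cdot m). \tag{2}$$

### 2.2 Instructions and their lifetime

The two populations are updated in turn from their conditional laws under (1). Given $m^t$, the helpers are drawn independently with means $g(\xi_i\cdot m^t)$. Then $m^{t+1}$ is the vector of overlaps $k^{-1}\sum_i\xi_i\sigma_i$ plus independent Gaussians of variance $1/\beta k$. Hence

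$$m^{t+1}=T(m^t)+\zeta^t, \tag{3}$$

where the thermal noise $\zeta^t$ has zero conditional mean.

The amplitude $\bar m$ of symmetric recall is the positive solution of

$$\phi\,\bar m=\mathbb E[S\,g(\bar mS)],\qquad S=\sum_\mu\xi^\mu . \tag{4}$$

It exists and is unique because $g(u)/u$ decreases from $\beta$ to $0$. An *instruction* is a vector $\varepsilon\in\{\pm1\}^P$, and we present it by starting (3) from $m^\varepsilon=\bar m\varepsilon$.

Below, $a$ and $C$ denote small and large positive constants. They may change from line to line, and do not depend on $N$, $\mu$ or $\varepsilon$. Let $W=k/(1+\phi)^3$. For given patterns we say:

- $\varepsilon$ is **held** if, with probability at least $1-e^{-aW}$, we have $\varepsilon_\mu m^t_\mu\ge\bar m/2$ for all $\mu$ and all $t\le e^{aW}$.
- $\varepsilon$ is **lost** if, with probability $1-o(1)$, we have $\varepsilon_\mu m_\mu^t\le0$ for some $\mu$ and some $t\le C(1+\sqrt N/P)$.

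Whenever we claim that an instruction is held, $W$ grows as a positive power of $N$.

### 2.3 The phase diagram

Let $Z,Z_q$ be standard Gaussians with correlation $q$. Define $s>0$, $\kappa$ and $\Gamma$ by

$$\mathbb E g'(\sqrt sZ)=1,\qquad \kappa=-\tfrac16\mathbb E g'''(\sqrt sZ),\qquad \Gamma(q)=\mathbb E[g(\sqrt sZ)g(\sqrt sZ_q)]. \tag{5}$$

Section 3.1 shows that $s$ is unique and $\kappa>0$. By Hermite expansion, $\Gamma$ is an odd power series with nonnegative coefficients. So there is a centred Gaussian field $\mathcal G_n$ on $\{\pm1\}^n$ with covariance $\Gamma(\varepsilon\cdot\varepsilon'/n)$, which is a mixed $p$-spin glass. Its ground state energy

$$\mathcal E=\lim_{n\to\infty}n^{-1/2}\,\mathbb E\max_\varepsilon\mathcal G_n(\varepsilon)>0$$

is given by the Parisi formula (Appendix B). Put

$$\delta_c=\max\Big\{\gamma,\frac{1+2\gamma}4\Big\},\qquad \Lambda_c=\frac{4\kappa^2s^3}{27\,\mathcal E^2},\qquad \alpha_c=\Big(\frac{\Lambda_c}{c^2}\Big)^{1/4}. \tag{6}$$

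By the *critical line* we mean $\delta=(1+2\gamma)/4$ with $\gamma<1/2$.

**Theorem.** *Let $\beta>1$ and $\delta\neq\gamma$. The following hold with probability tending to one over the patterns.*

**(a)** *Suppose that $\delta<\delta_c$, or that we are on the critical line with $\alpha<\alpha_c$. Then every instruction is held. Moreover, $\mathcal F$ has exactly $2^P$ local minima, one in each orthant. They are nondegenerate and satisfy $\bar m/2\le|m_\mu|\le2\bar m$ for all $\mu$.*

**(b)** *Suppose that $\delta>\delta_c$, or that we are on the critical line with $\alpha>\alpha_c$. Then some instruction is lost. On the critical line, its orthant contains no local minimum of $\mathcal F$.*

**(c)** *If $\gamma<1/2$ and $\delta_c\le\delta<\min\{(1+3\gamma)/4,(1+\gamma)/3\}$, all but a vanishing fraction of the instructions are held.*

For $\delta>\gamma$ we shall find $\bar m\sim\sqrt{s/\phi}$. The overlaps therefore vanish, in agreement with [1]. The response of the clones does not: in case (a), every clone is displaced in the prescribed direction by order $\sqrt{N/P}$ resting widths.

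## 3. Signal and cross-talk

We write $T=\bar T+\eta$, where $\bar T=\mathbb ET$ and $\eta$ is the quenched cross-talk. Throughout, $N$ is large enough that $p\le1/4$.

### 3.1 The averaged equations

We use the integral representation

$$g(u)=\int_0^\infty\sin(\theta u)\,w(\theta)\,d\theta,\qquad w(\theta)=\frac1{\beta\sinh(\pi\theta/2\beta)},$$

together with the functions

$$\chi_m(\theta)=\prod_\nu(1-p+p\cos\theta m_\nu)\in(0,1],\qquad \psi(v)=\frac{\sin v}{1-p+p\cos v}.$$

Averaging first over $\xi^\mu$ and then over the other entries gives

$$\bar T_\mu(m)=\mathbb E g\Big(m_\mu+\sum_{\nu\ne\mu}\xi^\nu m_\nu\Big)=G_m(m_\mu),\qquad G_m(u)=\int_0^\infty\psi(\theta u)\chi_m w\,d\theta. \tag{7}$$

All clones thus respond through the same odd function $G_m$. Since $\psi(v)=v-\frac16(1-3p)v^3+O(v^5)$, with derivatives bounded uniformly in $p$,

$$G_m(u)=Au-Bu^3+O(|u|^5),\qquad G_m'(u)=A-3Bu^2+O(u^4), \tag{8}$$

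where

$$A(m)=\int\theta\chi_mw\,d\theta=\mathbb Eg'(\xi\cdot m),\qquad B(m)=\frac{1-3p}6\int\theta^3\chi_mw\,d\theta=-\frac{1-3p}6\,\mathbb Eg'''(\xi\cdot m).$$

Differentiating (7) gives

$$\partial_\nu\bar T_\mu=\delta_{\mu\nu}G_m'(m_\mu)-p\int\theta\,\psi(\theta m_\mu)\psi(\theta m_\nu)\chi_mw\,d\theta. \tag{9}$$

The subtracted matrix is positive semidefinite. So is $D\bar T=p^{-1}\mathbb E[g'(\xi\cdot m)\xi\xi^{\mathsf T}]$. Furthermore,

$$1-\psi'(v)=\frac{(1-\cos v)\,[1-3p+p^2(1-\cos v)]}{(1-p+p\cos v)^2}\ge\frac{1-\cos v}4 .$$

Consequently, as matrices,

$$0\le D\bar T(m)\le{\rm diag}\big(G_m'(m_\mu)\big)\le A(m)\,I. \tag{10}$$

Let $r=p|m|^2$. Then $\chi_m\ge e^{-r\theta^2}$, and the bound on $\psi'$ integrates to $\psi(v)\le v-\frac14(v-\sin v)$ for $v\ge0$. Keeping the gain from $\theta\le1$ only, we get

$$G_m(u)\le Au-au^3\qquad(0\le u\le2,\ r\le2). \tag{11}$$

Comparison factor by factor gives $|\chi_m-e^{-r\theta^2/2}|\le\theta^4r\|m\|_\infty^2$. Hence

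$$A=A_0(r)+O(r\|m\|^2_\infty),\qquad B=-\tfrac13A_0'(r)+O(p+r\|m\|_\infty^2), \tag{12}$$

where $A_0(r)=\int\theta e^{-r\theta^2/2}w\,d\theta=\mathbb Eg'(\sqrt rZ)$. This function decreases from $\beta$ to $0$ with strictly negative derivative. So $s$ is unique, and $\kappa=-A_0'(s)/3>0$.

### 3.2 Expansion around the symmetric state

Now let $\delta>\gamma$, so that $\phi$ grows as a power of $N$. Equation (4) says that $\bar T(m^\varepsilon)=m^\varepsilon$. It also gives $\phi\bar m\le\mathbb E|S|\le\sqrt\phi$, i.e. $\phi\bar m^2\le1$. From (8) and (12) we obtain

$$\phi\bar m^2=s+O(1/\phi),\qquad \tau:=B(m^\varepsilon)\bar m^2\sim\kappa s/\phi,\qquad A(m^\varepsilon)=1+\tau+O(\phi^{-2}).$$

We describe a point $m=m^\varepsilon+\Delta$ by its amplitudes, its distance from $m^\varepsilon$ and its radial displacement:

$$z_\mu=\varepsilon_\mu m_\mu/\bar m,\qquad d=\sqrt p\,|\Delta|,\qquad R=p\,m^\varepsilon\cdot\Delta .$$

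Let $X=\xi\cdot m^\varepsilon$. Its law and moments converge to those of $\sqrt sZ$. By symmetry, $\mathbb E[f(X)\xi]=p\,m^\varepsilon\,\mathbb E[Xf(X)]/\mathbb EX^2$. Also $\mathbb E(\xi\cdot\Delta)^2=d^2$ and $\mathbb E[X^2(\xi\cdot\Delta)^2]\le4d^2$. Taylor expansion of $\mathbb Eg'(\xi\cdot m)$, $\mathbb Eg'''(\xi\cdot m)$ and $\mathbb E[Xg(\xi\cdot m)]$ therefore gives

$$A(m)=A(m^\varepsilon)-(6\kappa+o(1))R+O(d^2),\qquad B(m)=B(m^\varepsilon)+O(d), \tag{13}$$

$$R(\bar T(m))=\rho R+O(d^2),\qquad \rho=\frac{\mathbb E[X^2g'(X)]}{\mathbb EX^2}\to1-6\kappa s\in(0,1). \tag{14}$$

The limits follow from Gaussian integration by parts.

We insert (13) into (8), and abbreviate $\mathcal R=|R|+d^2+\phi^{-2}$:

$$\begin{aligned}G_m(\bar mz)/\bar m&=z+\tau(z-z^3)+O\big(\mathcal R(1+|z|^5)\big),\\ G'_m(\bar mz)&=1+\tau(1-3z^2)+O\big(\mathcal R(1+z^4)\big).\end{aligned} \tag{15}$$

The radial displacement relaxes within a few steps, while each clone moves slowly in its own double well. A well disappears when it is tilted by a field larger than

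$$h_c=\max_{z\ge0}(z-z^3)=\frac2{3\sqrt3}.$$

The same criterion appears for networks whose units are bistable by construction [12].

### 3.3 Quenched and thermal noise

Let $k_\mu$ be the number of nonzero entries of pattern $\mu$. By Bernstein's inequality, with high probability $|k_\mu-k|\le L\sqrt k$ for all $\mu$. We assume this from now on.

Let $\gamma<\delta\le1/2$. Appendix A shows that with high probability, simultaneously for all $m,m'\in[-2,2]^P$ and all $\mu$,

$$|\eta(m)|\le CL\omega, \tag{16}$$

$$|\eta_\mu(m)-\eta_\mu(m')|\le CL\omega\big(|m_\mu-m'_\mu|+\sqrt p\,|m-m'|+\omega\big), \tag{17}$$

$$\|D\eta(m)\|\le CL\omega(1+\phi\omega). \tag{18}$$

Here $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm.

The tilt that instruction $\varepsilon$ produces on clone $\mu$ is $h_\mu^\varepsilon=\varepsilon_\mu\eta_\mu(m^\varepsilon)/(\tau\bar m)$. Appendix B shows that with high probability, for every $\mu$ and for both signs,

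$$\max_\varepsilon\big(\pm h^\varepsilon_\mu\big)=(1+o(1))\frac{\mathcal E\omega}{\tau\bar m}=(1+o(1))\,h_c\sqrt{\Lambda/\Lambda_c},\qquad \Lambda:=\omega^2\phi^3=\frac{P^4p^2}N. \tag{19}$$

Since $\Lambda\sim\alpha^4c^2N^{4\delta-2\gamma-1}$, this is the source of the constants in (6).

For the thermal noise, Hoeffding's lemma gives, conditionally on the past,

$$\mathbb Ee^{v\cdot\zeta}\le\exp\Big(\frac1{2k^2}\sum_i(\xi_i\cdot v)^2+\frac{|v|^2}{2\beta k}\Big),\qquad\text{and so}\qquad \mathbb P(|\zeta_\mu|>x)\le2e^{-kx^2/6}. \tag{20}$$

If $\delta<(1+\gamma)/3$, then $\phi\omega\le N^{-a}$, and (18) at $m=0$ gives $\sum_i(\xi_i\cdot v)^2\le2k|v|^2$. A $\frac12$-net of the unit sphere then yields

$$\mathbb P(|\zeta|>x)\le5^Pe^{-kx^2/24}. \tag{21}$$

The same bound on the patterns shows that the overlaps of any helper configuration have squared norm at most $2/p$. No state of the helpers can therefore recall all patterns with amplitude above $\sqrt{2/\phi}$, and $\bar m$ has the best possible order.

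## 4. Loads below the threshold: retrieval region

### 4.1 Weak cross-talk

Let $\delta<\gamma$, so that $\phi\to0$. Given pattern $\mu$, the count $\sum_{\nu\ne\mu}\sum_i|\xi_i^\mu\xi_i^\nu|$ is binomial with mean at most $k_\mu\phi$. With high probability it is at most $C(k\phi+L)=o(k)$ for every $\mu$. Hence, uniformly in $m$,

$$T_\mu(m)=g(m_\mu)+o(1),\qquad \big\|DT(m)-{\rm diag}(g'(m_\mu))\big\|=o(1),$$

where the second bound follows by estimating row sums.

Let $m_0$ be the positive root of $g(u)=u$, so that $g'(m_0)<1<g'(0)$. Equation (4) gives $\bar m=g(\bar m)+O(\phi)$. Keeping only the event $|S|=1$ in (4) gives $(1-\phi)g(\bar m)\le\bar m$, so $\bar m$ stays away from zero. Therefore $\bar m\to m_0$.

Choose $a<m_0/4$ such that $g'\le1-2a$ on $[m_0-a,m_0+a]$. The box $\max_\mu|\varepsilon_\mu m_\mu-m_0|\le a$ is mapped into itself by (3) whenever $\|\zeta\|_\infty\le a^2$. By (20) and a union bound over time, $\varepsilon$ is held.

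The map $T$ is a contraction of this box, which therefore contains exactly one critical point of $\mathcal F$, a nondegenerate minimum. At any critical point, every coordinate is close to $0$ or to $\pm m_0$. A coordinate close to $0$ gives a negative diagonal entry of the Hessian. So there are no other local minima, and (a) holds for $\delta<\gamma$.

### 4.2 Strong cross-talk: trapping regions

Now let $\gamma<\delta<\min\{(1+3\gamma)/4,(1+\gamma)/3\}$. This range lies below $\delta=1/2$ and contains the critical line. In it,

$$\phi\omega\le N^{-a},\qquad \sqrt p\,\omega\phi^{3/2}=\sqrt{\phi^4/k}\le N^{-a}. \tag{22}$$

Fix constants $0<h_0<h_1<h_c$, and consider any instruction with $\max_\mu|h_\mu^\varepsilon|\le h_0$. Define $z_-\in(1/\sqrt3,1)$ and $z_+\in(1,2/\sqrt3)$ by $z_\pm-z_\pm^3=\mp h_1$. The set

$$D_\varepsilon=\Big\{m:\ z_-\le z_\mu\le z_+\ \text{for all }\mu,\quad |R|\le\frac1{L\phi},\quad d^2\le\frac1{L^2\phi}\Big\}$$

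is convex and compact, and contains $m^\varepsilon$. We show that $m\in D_\varepsilon$ implies $m'=T(m)+\zeta\in D_\varepsilon$, provided that

$$\|\zeta\|_\infty\le\tfrac12(h_1-h_0)\tau\bar m,\qquad |\zeta|\le L(\omega+\phi^{-3/2}). \tag{23}$$

*Amplitudes.* On $D_\varepsilon$ we have $\mathcal R=o(\tau)$. By (17) and (22), $\eta_\mu(m)-\eta_\mu(m^\varepsilon)=o(\tau\bar m)$. So (15) gives

$$z_\mu'=z_\mu+\tau(z_\mu-z_\mu^3+e_\mu),\qquad |e_\mu|\le h_1 .$$

The function $z+\tau(z-z^3)$ is increasing on $[z_-,z_+]$. Evaluating it at the endpoints shows that $z'_\mu\in[z_-,z_+]$.

*Distance.* Since $3z_-^2>1$, equations (10) and (15) give $0\le D\bar T\le(1-a\tau)I$ on $D_\varepsilon$. By (16), (22) and (23), $\sqrt p\,(|\eta|+|\zeta|)=o(L^{-1}\phi^{-3/2})$. Integrating $D\bar T$ along the segment from $m^\varepsilon$ to $m$, we find

$$d'\le(1-a\tau)d+o(L^{-1}\phi^{-3/2})\le L^{-1}\phi^{-1/2}.$$

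*Radial displacement.* By (14) and $\sqrt p\,|m^\varepsilon|\le1$,

$$|R'|\le\rho|R|+Cd^2+o(L^{-1}\phi^{-3/2})\le\frac1{L\phi}.$$

This proves invariance. By (20) and (21), condition (23) fails at a given step with probability at most $e^{-2aW}$. Hence $\varepsilon$ is held.

By (18) and (22), $\|D\eta\|=o(\tau)$, so $0\le DT\le(1-a\tau)I$ on $D_\varepsilon$, with a smaller $a$. Taking $\zeta=0$, we see that $T$ is a contraction of $D_\varepsilon$. This set therefore contains exactly one critical point of $\mathcal F$, which is a nondegenerate minimum.

In case (a) with $\delta>\gamma$, equation (19) supplies a single $h_0<h_c$ that works for all instructions. This proves (a), apart from the absence of further minima.

For (c), fix $\varepsilon$. Then $\eta_\mu(m^\varepsilon)$ is a sum of $N$ independent centred terms, each bounded by $2/k$ and with variance at most $p/k^2$. By Bernstein's inequality, $\max_\mu|\eta_\mu(m^\varepsilon)|\le L/\sqrt k$ with probability $1-o(1)$, and this probability does not depend on $\varepsilon$. By (22), $L/\sqrt k=o(\tau\bar m)$. Markov's inequality, applied to the fraction of exceptional instructions, gives (c).

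### 4.3 Absence of spurious minima

Let $\gamma<\delta\le(1+2\gamma)/4$, with $\alpha$ arbitrary, so that $\omega\le C\phi^{-3/2}$. Let $m$ be any local minimum of $\mathcal F$. We locate it in three steps.

*No pattern dominates.* From $m=T(m)$ we get $\|m\|_\infty\le2$, and

$$|m|^2\le p^{-1}\mathbb E|\xi\cdot m|+|m||\eta|\le|m|\,(p^{-1/2}+|\eta|).$$

Hence $r\le2$. The Hessian is positive semidefinite, so $\partial_\mu T_\mu\le1$. By (8), (9) and (18), this implies

$$A-3Bm_\mu^2\le1+C\big(m_\mu^4+pm_\mu^2+L\phi^{-3/2}\big). \tag{24}$$

Some coordinate has $m_\mu^2\le2/\phi$, and applying (24) to it gives $A\le1+C/\phi$. For every $\mu$, (11) and (16) now yield

$$a|m_\mu|^3\le C|m_\mu|/\phi+CL\phi^{-3/2}.$$

Therefore $\|m\|_\infty\le L\bar m$. It follows from (12) that $r\ge s-o(1)$ and $a\le B\le C$.

*The amplitudes are nearly equal.* Put $x=m/\bar m$ and $\lambda=(A-1)/(B\bar m^2)$, and let $\langle\cdot\rangle$ denote the average over $\mu$. Then $1-o(1)\le\langle x^2\rangle\le C$. By (8) and (16), the fixed point equation reads

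$$\lambda x_\mu-x_\mu^3=e_\mu,\qquad \langle e^2\rangle^{1/2}\le\iota:=C\big(LP^{-1/2}+L^5/\phi\big).$$

Note that $\iota\sqrt\phi\le N^{-a}$. Multiplying by $x_\mu$ and averaging gives $\lambda\ge\langle x^2\rangle-O(\iota)\ge1-o(1)$. Then (24) gives

$$3x_\mu^2\ge1-o(1)\quad\text{for all }\mu .$$

We may therefore divide by $x_\mu$, which yields $\langle(\lambda-x^2)^2\rangle^{1/2}\le2\iota$. In particular $\lambda$ is bounded, so $A=1+O(1/\phi)$. By (12), $r=s+O(L^2/\phi)$. Hence both $\langle x^2\rangle$ and $\lambda$ equal $1+O(\iota)$.

*The minimum is close to a symmetric state.* Take $\varepsilon_\mu={\rm sgn}\,m_\mu$. Since $|z_\mu-1|\le|x_\mu^2-1|$, we have $d=O(\iota)$. Moreover,

$$A=1+\lambda B\bar m^2=A(m^\varepsilon)+O(\iota/\phi).$$

So (13) gives $|R|\le C(\iota/\phi+\iota^2)$. The constraints on $d$ and $R$ in the definition of $D_\varepsilon$ are thus satisfied. Finally, (15) and (17) give, uniformly in $\mu$,

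$$z_\mu-z_\mu^3+h_\mu^\varepsilon=o(1),\qquad z_\mu\ge1/\sqrt3-o(1). \tag{25}$$

In case (a) we have $|h^\varepsilon_\mu|\le h_0<h_1$, and (25) forces $z_\mu\in[z_-,z_+]$. So $m$ lies in $D_\varepsilon$ and is the minimum found in Section 4.2. This completes the proof of (a).

## 5. Loads above the threshold: loss of instructions

### 5.1 Missing minima on the critical line

Let $\alpha>\alpha_c$, fix $\mu$, and choose $\varepsilon$ to minimize $h^\varepsilon_\mu$. By (19), $h_\mu^\varepsilon\le-h_c-a$. Since $z-z^3\le h_c$ for $z\ge0$, equation (25) has no solution. The orthant of $\varepsilon$ therefore contains no local minimum.

### 5.2 Gradual loss at intermediate load

Assume (b) with $\delta\le1/2$. Then $\liminf\Lambda/\Lambda_c>1$ and $a\phi^{-3/2}\le\omega\le C\phi^{-1/2}$. Choose $\mu$ and $\varepsilon$ as in Section 5.1. We follow (3) up to the time

$$t_*=\lceil K\bar m/\omega\rceil\le C\min\{\phi,\sqrt N/P\},$$

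where the constant $K$ is fixed below.

By (20), with probability $1-o(1)$ we have $\|\zeta^t\|_\infty\le L/\sqrt k$ for all $t\le t_*$. The trajectory then stays in $[-2,2]^P$, and

$$\sqrt p\,(|\eta|+|\zeta|)\le\ell:=CL\omega\sqrt p,\qquad t_*\ell\le CL/\sqrt P .$$

We first show by induction that, for a sufficiently large constant $C_1$ and all $t\le t_*$,

$$d_t\le d_*:=L^2/\sqrt P,\qquad |R_t|\le C_1(d_*^2+\ell). \tag{26}$$

The bound on $R$ propagates by (14), because $\rho$ stays below a constant smaller than one. Suppose (26) holds up to time $t$. Since $d_*^2\le1/\phi$, equation (13) gives $A\le1+C(1/\phi+\ell)$ on the segment from $m^\varepsilon$ to $m^t$. Hence, by (10),

$$d_{t+1}\le\big(1+C/\phi+C\ell\big)d_t+\ell .$$

As $d_0=0$ and $t_*(1/\phi+\ell)\le C$, iteration gives $d_{t+1}\le Ct_*\ell\le d_*$. This proves (26).

It follows that $|\Delta_\mu|\le L^2\phi^{-1/2}$, so $|z_\mu|\le CL^2$. By (17), $\eta_\mu(m^t)=\eta_\mu(m^\varepsilon)+o(\omega)$. The error in the first line of (15), multiplied by $\bar m$, is at most

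$$CL^{10}\bar m\,(\ell+d_*^2+\phi^{-2})=o(\omega).$$

The thermal noise on clone $\mu$ is also $o(\omega)$. So, for as long as $u_t=\varepsilon_\mu m_\mu^t$ is positive, (15) and (19) give

$$u_{t+1}-u_t\le h_c\tau\bar m-(\mathcal E-o(1))\,\omega=-\mathcal E\omega\Big(1-\sqrt{\Lambda_c/\Lambda}-o(1)\Big)\le-a_1\omega,$$

where $a_1>0$ does not depend on $K$. Since $u_0=\bar m$, the choice $K=2/a_1$ makes $u_t\le0$ at some $t\le t_*$. The instruction is lost.

### 5.3 Immediate loss at higher load

It remains to treat $\delta>\max\{\gamma,1/2\}$. Take $\varepsilon_\mu=1$, condition on pattern $\mu$, and label its $n=k_\mu$ nonzero sites $1,\dots,n$. The variables $\tilde\xi_i^\nu=\xi_i^\mu\xi_i^\nu$, for $i\le n$ and $\nu\ne\mu$, are independent and have the original law. In terms of them,

$$T_\mu(m^\varepsilon)=\frac1k\sum_{i\le n}g\Big(\bar m+\bar m\sum_{\nu\ne\mu}\tilde\xi_i^\nu\varepsilon_\nu\Big). \tag{27}$$

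Let $S_\nu=\sum_{i\le n}\tilde\xi_i^\nu$ and choose $\varepsilon_\nu=-{\rm sgn}\,S_\nu$, breaking ties with fair coins. For a fixed $i$, the variables $Y_\nu=\varepsilon_\nu\tilde\xi_i^\nu$ are independent and equal $\pm1$ with probabilities $p(1\mp v)/2$. By exchangeability of the sites and Hölder's inequality,

$$v=\frac{\mathbb E|S_\nu|}{np}\ge\frac{(\mathbb ES_\nu^2)^{3/2}}{np\,(\mathbb ES_\nu^4)^{1/2}}\ge(1+3np)^{-1/2}.$$

Regard $J(v)=\mathbb Eg(\bar m+\bar m\sum_\nu Y_\nu)$ as a function of the bias. Then $J(0)=\bar m$, and

$$J'(v)=-\tfrac12(P-1)p\;\mathbb E\big[g(V+2\bar m)-g(V)\big]<0,$$

where $V$ is $\bar m$ times a sum of $P-2$ of the $Y_\nu$. For $v\le\phi^{-1/2}$ we have $\mathbb EV^2\le2$. So $|V|\le2$ with probability at least $1/2$, and $J'(v)\le-a\phi\bar m$.

Put $v_0=\min\{(1+3np)^{-1/2},\phi^{-1/2}\}$. Then $\phi v_0\ge a\min\{\sqrt\phi,P/\sqrt N\}\to\infty$, and therefore

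$$J(v)\le J(v_0)\le\bar m(1-a\phi v_0)\le-a\min\{1,\omega\}.$$

Hence the minimum of (27) over instructions has conditional mean at most $-a\min\{1,\omega\}$. Changing one row changes this minimum by at most $2/k$. By McDiarmid's inequality it is, with high probability, within $L/\sqrt k$ of its mean. The thermal noise obeys the same bound, and $L/\sqrt k=o(\min\{1,\omega\})$. For the minimizing instruction, $m_\mu^1<0$ with probability $1-o(1)$. This completes the proof of (b).

## 6. Conclusions

We asked how many B-clones a diluted helper network can direct when the list of expansion and suppression signals is arbitrary. For $\gamma<1/2$ the answer is

$$P_c\sim\Lambda_c^{1/4}\,N^{1/4}p^{-1/2},$$

compared with the load of order $1/p$ up to which finite-amplitude recall of all patterns was found in [1]. At $\gamma=1/4$, for instance, the number of clones rises from order $N^{1/4}$ to order $N^{3/8}$. Below $P_c$ the local minima of the free energy correspond one-to-one to the instructions. For $\gamma\ge1/2$ no such gain is possible, and the line $\delta=\gamma$ is the true boundary.

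The threshold comes from a competition between two effects. Dilution gives each clone a double well with restoring force of order $\phi^{-3/2}$. The least favourable instruction tilts this well by $\mathcal E\sqrt{P/k}$, where $\mathcal E$ is the ground state energy of a spin glass whose spins are the signs of the other clones. Part (c) shows that the first failures are confined to rare instructions.

Several cases remain open. We have not treated the line $\delta=\gamma$, the point $\alpha=\alpha_c$, or zero temperature. Our lifetimes refer to alternating updates of the two populations, although the statements about $\mathcal F$ do not depend on the dynamics. Finally, we do not claim that the range in (c) is optimal.

## Appendix A. Uniform bounds on the cross-talk

Let $\gamma<\delta\le1/2$, so that $\omega^2\phi=P^2/N\le C$. By Chernoff's bound, all rows satisfy $|\xi_i|^2\le2\phi$, except with probability $Ne^{-\phi/3}$.

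Let $f$ be a function of one row, with $\mathbb Ef^2\le p\,b^2$ and with $|f|\le M$ on $\{|\xi|^2\le2\phi\}$. Setting $f$ to zero outside this set changes its mean by at most $b\,e^{-\phi/6}$. Bernstein's inequality for the truncated function shows that, on the event above,

$$\frac1k\Big|\sum_i\big(f(\xi_i)-\mathbb Ef\big)\Big|\le C\big(b\,\omega\sqrt L+ML\omega^2\big), \tag{A.1}$$

except with probability $2e^{-C_2PL}$. Here $C_2$ can be made arbitrarily large by increasing $C$.

We apply (A.1) to three families, in which $v$ is a unit vector:

| $f$ | $b^2$ | $M$ | gives |
|---|---|---|---|
| $(\xi\cdot v)\,g(\xi\cdot m)$ | $1$ | $\sqrt{2\phi}$ | (16) |
| $\xi^\mu[g(\xi\cdot m)-g(\xi\cdot m')]$ | $\beta^2[(m_\mu-m'_\mu)^2+p\lvert m-m'\rvert^2]$ | $2$ | (17) |
| $(\xi\cdot v)^2g'(\xi\cdot m)$ | $\beta^2(1+3p)$ | $2\beta\phi$ | (18) |

The parameters $(m,m',v,\mu)$ admit an $N^{-6}$-net of size $e^{O(PL)}$, over which we take a union bound. The left side of (A.1) is $CN^3$-Lipschitz in $(m,m',v)$. Passing from the net to all parameters therefore costs $O(N^{-3})=o(\omega^2)$. The supremum over $v$ gives the norms in (16) and (18), the matrix $D\eta$ being symmetric.

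## Appendix B. The worst cross-talk as a spin glass ground state

### B.1 The constant $\mathcal E$

Panchenko [13] proved the following. Suppose the covariance function $\Gamma_0$ of $\mathcal G_n$ is a polynomial with nonnegative coefficients and no constant term, with linear and odd terms allowed. Then $n^{-1}\mathbb E\log\sum_\varepsilon e^{\sqrt n\,\mathcal G_n(\varepsilon)}$ converges to the value $\mathcal P(\Gamma_0)$ of the Parisi variational formula.

Write $\Gamma(q)=\sum_j\Gamma_jq^j$, and let $\Gamma^{(J)}$ be its truncation at degree $J$. Truncation changes $n^{-1/2}\mathbb E\max\mathcal G_n$ by at most $(2\log2\sum_{j>J}\Gamma_j)^{1/2}$. Replacing the maximum by the free energy at inverse temperature $b$ changes it by at most $(\log2)/b$. Both bounds are uniform in $n$. So $\mathcal E$ exists, and

$$\mathcal E=\lim_{J\to\infty}\lim_{b\to\infty}b^{-1}\,\mathcal P\big(b^2\Gamma^{(J)}\big).$$

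By (5), $\Gamma_1=s$ and $\Gamma(1)=1-1/\beta$. Separating the linear term gives

$$\sqrt{2s/\pi}\le\mathcal E\le\sqrt{2s/\pi}+\sqrt{2\log2\,(1-1/\beta-s)} .$$

As $\beta\downarrow1$ we have $s\sim\beta-1$, $\kappa\to1/3$ and $\Gamma(1)-\Gamma_1=O(s^3)$. Near the critical temperature, therefore, $\Lambda_c\sim\frac{2\pi}{243}(\beta-1)^2$.

### B.2 Proof of (19)

We use Gaussian interpolation for smoothed maxima, as in [14, 15]. A Parisi constant enters the study of cuts in sparse graphs in a similar way [16].

Let $\gamma<\delta\le1/2$, so that $P/k\to0$. Since $h^\varepsilon_\mu$ is invariant under $\varepsilon\to-\varepsilon$, we may take $\varepsilon_\mu=1$ and let $\varepsilon$ range over $\{\pm1\}^{P-1}$. Condition on pattern $\mu$. The representation (27) holds at any load, and by (7) each of its summands has mean $\bar m$. Denote the centred summands by $y_i(\varepsilon)$, so that $|y_i|\le2$. Then

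$$\eta_\mu(m^\varepsilon)=\frac{\sqrt n}kU(\varepsilon)+\bar m\Big(\frac nk-1\Big),\qquad U=\frac1{\sqrt n}\sum_{i\le n}y_i .$$

The last term is $O(L/\sqrt k)=o(\omega)$. It therefore suffices to show that $\max_\varepsilon(\pm U)=(\mathcal E+o(1))\sqrt P$.

Consider any sequence of pairs $\varepsilon,\varepsilon'$ whose overlap tends to $q$. The pair $(\bar m\tilde\xi_i\cdot\varepsilon,\ \bar m\tilde\xi_i\cdot\varepsilon')$ is a sum of independent terms with components bounded by $\bar m\to0$. By Lindeberg's theorem it converges in law to $\sqrt s\,(Z,Z_q)$. By compactness of the range of overlaps,

$$e_N:=\max_{\varepsilon,\varepsilon'}\Big|\mathbb E\,y_i(\varepsilon)y_i(\varepsilon')-\Gamma\Big(\frac{\varepsilon\cdot\varepsilon'}{P-1}\Big)\Big|\to0 .$$

Define the smoothed maximum $\Phi(V)=b^{-1}\log\sum_\varepsilon e^{bV(\varepsilon)}$, which differs from $\max V$ by at most $P\log2/b$. The absolute values of its second partial derivatives sum to at most $2b$. Those of its third partial derivatives sum to at most $6b^2$.

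Take $\mathcal G=\mathcal G_{P-1}$ independent of $U$, and let $V_u=\sqrt u\,U+\sqrt{1-u}\,\mathcal G$ for $0\le u\le1$. Then

$$\frac{d}{du}\mathbb E\Phi(V_u)=\frac1{2\sqrt{un}}\sum_{i\le n}\mathbb E[y_i\cdot\nabla\Phi(V_u)]-\frac1{2\sqrt{1-u}}\,\mathbb E[\mathcal G\cdot\nabla\Phi(V_u)].$$

Gaussian integration by parts turns the last term, apart from its minus sign, into $\frac12\sum_{\varepsilon,\varepsilon'}{\rm Cov}(\mathcal G(\varepsilon),\mathcal G(\varepsilon'))\,\mathbb E\,\partial_\varepsilon\partial_{\varepsilon'}\Phi(V_u)$.

In the $i$-th summand of the first term, we expand $\nabla\Phi$ around $V_u-\sqrt{u/n}\,y_i$, which is independent of $y_i$. The zeroth order has mean zero. The first order reproduces the Gaussian expression, with the covariance of $y_i$ in place of that of $\mathcal G$. The remainders, including the cost of moving the Hessian back to $V_u$, add up to $O(b^2/\sqrt n)$.

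Integrating over $u$ and choosing $b=K\sqrt P$, we obtain

$$\frac{|\mathbb E\max U-\mathbb E\max\mathcal G|}{\sqrt P}\le\frac{\log2}K+Ke_N+CK^2\sqrt{P/n}.$$

Letting $N\to\infty$ and then $K\to\infty$ gives $\mathbb E\max U=(\mathcal E+o(1))\sqrt P$. The same argument applies to $-U$.

Changing one row changes either maximum by at most $2/\sqrt n$. By McDiarmid's inequality, a deviation from the mean larger than $L=o(\sqrt P)$ has probability at most $2e^{-L^2/2}$. A union bound over $\mu$ proves (19).
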